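\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\stp{\operatorname{stp}}
\def\tp{\operatorname{tp}}
\def\cp#1{\ulcorner #1\urcorner}
\def\Bor{\mathcal B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the rank of an abelian Borel in a bad group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected full Frobenius group of finite Morley rank with an abelian Borel of rank $k$ has rank at least $3k$. If the group is simple and $k\le4$, the inequality is strict. In particular, no such simple group has rank $6$ and a Borel of rank $2$.
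\end{abstract}
\maketitle

\section{Introduction}
After Fr\'econ \cite{Fr} had eliminated the bad groups of Morley rank $3$, Poizat and Wagner \cite{PW} showed that a connected full Frobenius group $G$ with an abelian Borel $B$ satisfies $RM(G)\ge2\,RM(B)+2$. To our knowledge this has remained the best bound. We prove here that
$$RM(G)\ge3\,RM(B)$$
(Theorem \ref{main}). The proof uses neither Fr\'econ's planes nor involutive automorphisms. Below the bound, any two Borels satisfy enough relations for a local version of It\^o's argument \cite{It} on products of abelian groups to apply, and this makes too many commutators commute. We then show that for simple $G$ equality requires $RM(B)\ge5$ (Corollary \ref{equality}).

\noindent{\em Notation.} Our conventions are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We work in a sufficiently saturated model, with imaginaries, and $\cp X$ is the canonical parameter of the definable set $X$. A point of an $A$-definable set $X$ is {\em generic over $A$} if its rank over $A$ is $RM(X)$. We use the elementary properties of independence and canonical bases, and the fact that in a group of finite Morley rank the rank is definable and additive: $RM(a,b/A)=RM(a/A,b)+RM(b/A)$; see \cite{Po}.

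\section{Full Frobenius groups and bad groups}
\begin{definition}
A connected group $G$ of finite Morley rank is a {\em full Frobenius group} ({\em groupe malsain} in \cite{PW}) if it is covered by the conjugates of a proper definable subgroup $B$ such that $B\cap B^g=\{1\}$ for all $g\notin B$. These conjugates are its {\em Borels}.
\end{definition}

\begin{fact}[{\cite[Lemmes 2.2 and 2.3]{PW}}]\label{basic}
The Borels are infinite and connected. A connected definable subgroup which properly contains a Borel $B$ is a full Frobenius group with Borel $B$.
\end{fact}

From now on $G$ is a full Frobenius group whose Borel $B$ is {\em abelian}. We name the parameters defining $B$, and put
$$n=RM(G),\qquad k=RM(B),\qquad d=n-2k.$$
The following consequences of the definition will be used without mention.
\begin{itemize}
\item An element $g\ne1$ lies in a unique Borel $B(g)$, which is its centralizer. If $g^h\in B(g)$, then $h\in B(g)$. So for $a\in B$ every Borel $U$ contains exactly one conjugate of $a$, denoted $a_U$.
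\item The set $\Bor$ of Borels, viewed as a set of imaginary elements, has rank $n-k$ and degree $1$. So does every non-trivial conjugacy class.
\item If $U\ne V$ are Borels, a left or right coset of $V$ meets $U$ in at most one point.
\item If $V$ is a Borel and $g\notin V$, an element of $VgV$ has a unique expression $vgv'$ with $v,v'\in V$. Hence the double cosets of $V$ form a set of rank $d$.
\item $G$ acts freely by conjugation on the pairs of distinct Borels. We write $\delta(U,V)$ for the orbit of $(U,V)$. These orbits form a set of rank $2(n-k)-n=d$.
\end{itemize}
As in \cite{Fr}, a {\em line} is a coset of a Borel. Two distinct elements $g,h$ lie on exactly one line, namely $gB(g^{-1}h)$.

\begin{remark}\label{class}
Let $x$ be generic over $A$ in an $A$-definable set $X$, and let $E$ be its class for an $A$-definable equivalence relation on $X$. Then $x$ is generic in $E$ over $A,\cp E$. Indeed, if $x'$ is generic in $E$ over these parameters, then
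$$RM(\cp E/A)+RM(E)=RM(x'/A)\le RM(x/A),$$
and the last term is $RM(\cp E/A)+RM(x/A,\cp E)$.
\end{remark}

\begin{lemma}\label{transversal}
Let $V$ be a Borel and $C$ a non-trivial conjugacy class, both defined over $A$. If $w$ is generic in $C$ over $A$, then $Vw$ is generic over $A$ in the coset space $V\backslash G$.
\end{lemma}
\begin{proof}
Choose $U\in\Bor$ and $c\in C$ generic and independent over $A$, and put $\ell=Uc$. Suppose $c\notin\acl(A,\cp\ell)$, and let $c'$ be an independent realization of its type over $A,\cp\ell$. The pair $(c,c')$ determines $\ell$, and $\ell$ determines $U=\ell\ell^{-1}$. Therefore
$$RM(c,c'/A)>RM(\cp\ell,c/A)=RM(U,c/A)=2(n-k),$$
which exceeds the rank of $C\times C$. So $c\in\acl(A,\cp\ell)$, and $RM(\cp\ell/A,U)=n-k$. Thus the image of $C$ in $U\backslash G$ is generic. By conjugation, so is its image in $V\backslash G$. A preimage in $C$ of a generic coset has rank $n-k$ over $A$, and therefore has the same type as $w$.
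\end{proof}

\begin{lemma}\label{triangle}
Suppose $n<3k$. If $x,y$ are independent generics of $G$, then $B(x)$, $B(y)$ and $B(xy)$ are independent generics of $\Bor$.
\end{lemma}
\begin{proof}
Since $G\times G$ has a unique generic type, it is enough to find one generic pair with this property. Let $U,V,W$ be independent generic Borels, and $A=\{U,V,\delta(U,W),\delta(V,W)\}$. Then
$$RM(W/A)\ge n-k-2d=k-d>0.$$
Let $W'$ realize $\tp(W/A)$ independently from $W$ over $A$; in particular $W'\ne W$. As $\delta(U,W)=\delta(U,W')$ and $\delta(V,W)=\delta(V,W')$, there are non-trivial $x\in U$ and $y\in V$ with $W^x=W'$ and $(W')^y=W$. Then $1\ne xy\in W$. So $U,V,W,W'$ are definable over $x,y$, and
$$RM(x,y)\ge3(n-k)+k-d=2n.\qedhere$$
\end{proof}

\begin{lemma}\label{hexagon}
In any group, suppose that $u$ commutes with $u'$, that $v$ commutes with $v'$, and that $uv$ commutes with $u'v'$. Then $[u',v^{-1}]=[u,v'^{-1}]$.
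\end{lemma}
\begin{proof}
Multiply the equation $uvu'v'=u'v'uv$ by $(uu')^{-1}$ on the left and by $(vv')^{-1}$ on the right.
\end{proof}

Bad groups go back to Cherlin's study \cite{Ch} of the groups of rank $3$. By the work of Nesin \cite{Ne}, Corredor \cite{Co} and Borovik--Poizat \cite{BP}, an infinite simple group of finite Morley rank whose proper connected definable subgroups are nilpotent is a full Frobenius group; this name is due to Jaligot \cite{Ja}. The inequality $n>2k$ is classical. Fr\'econ \cite{Fr} excluded $n=3$ (see \cite{CD} for a short account), and the case $n=2k+1$ was excluded in \cite{PW}, and for simple groups also in \cite{Wa}. Clausen and Tent \cite{CT} then treated $n=2k+1$ for connected Frobenius groups of degenerate type with abelian complement which need not be full, showing that they split. The survey \cite{Te} describes the present state of the Algebraicity Conjecture, to which a simple full Frobenius group would be a counterexample. The next two sections study the whole range $n<3k$.

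\section{Double cosets}
In this section we assume $n<3k$, that is, $d<k$. Given distinct Borels $U,V$ and a non-trivial $u\in U$, we put
$$S_V(u)=\{v\in V:vu\in UV\},\qquad T_V(u)=\{v\in V:uv\in VU\}.$$

\begin{lemma}\label{relations}
Both sets are in definable bijection with $U\cap VuV$. They are infinite if $u$ is generic in $U$ over $U,V$.
\end{lemma}
\begin{proof}
Send $v\in S_V(u)$ to the unique point of $U\cap vuV$, and $v\in T_V(u)$ to the unique point of $U\cap Vuv$. Uniqueness of expression in $VuV$ shows that these maps are bijective. If $u$ is generic, its rank over $U,V,\cp{VuV}$ is at least $k-d>0$.
\end{proof}

The computation in the next proof is the one by which It\^o \cite{It} showed that a product of two abelian groups is metabelian. It requires only two instances of the relation $UV=VU$.

\begin{lemma}\label{ito}
Let $U\ne V$ be Borels, $1\ne u_0\in U$, and let $u$ be generic in $U$ over $U,V$. Then the commutators $[u,v]$ with $v\in S_V(u_0)$ all lie in one Borel.
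\end{lemma}
\begin{proof}
By Lemma \ref{relations} we can fix a non-trivial $v_0\in V$ and $u^*\in U$ with $uv_0\in Vu^*$. Given $v\in S_V(u_0)$, choose $v^*\in V$ with $vu_0\in Uv^*$. Then $v^{u_0}\in Uv^*$ and $u^{v_0}\in Vu^*$. Since $U$ and $V$ are abelian, for all $s\in U$ and $t\in V$ we get
$$[s,v]^{u_0}=[s,v^{u_0}]=[s,v^*],\qquad[u,t]^{v_0}=[u^{v_0},t]=[u^*,t].$$
Hence $[u,v]^{u_0v_0}=[u^*,v^*]=[u,v]^{v_0u_0}$. So $[u,v]$ commutes with $u_0v_0u_0^{-1}v_0^{-1}$, a non-trivial element which does not depend on $v$.
\end{proof}

\begin{lemma}\label{half}
If $U\ne V$ are Borels, then $RM(U\cap VgV)\le k/2$ for every $g\in G$.
\end{lemma}
\begin{proof}
We may assume that the intersection contains some $u_0\ne1$. By Lemma \ref{relations} we have to bound the rank of $S=S_V(u_0)$. It suffices to show that $S$ is a Sidon set, meaning that the map $(v_1,v_2)\mapsto v_1v_2^{-1}\in V$ is injective on pairs of distinct elements of $S$.

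By Lemma \ref{ito} there are a non-trivial $u\in U$ and a Borel $W$ containing $[u,v]$ for all $v\in S$. Suppose $v_1v_2^{-1}=v_3v_4^{-1}=w\ne1$ with all $v_i\in S$. Then
$$[u,w]^{v_2}=[u,v_2]^{-1}[u,v_1]\in W,$$
and likewise $[u,w]^{v_4}\in W$. Conjugate elements of $W$ are equal, so $v_2v_4^{-1}$ commutes with $[u,w]$. But $[u,w]=(w^{-1})^uw$ is not in $V$, because $u\notin V$. Thus $v_2=v_4$, and $v_1=v_3$.
\end{proof}

\begin{proposition}\label{three}
Let $U,U_1,U_2$ be three distinct Borels, and
$$Z=\{(y,z)\in G\times G:yz=zy,\ U^y=U_1,\ U^z=U_2\}.$$
Then $RM(Z)\le3k/4$.
\end{proposition}
\begin{proof}
We may assume that $Z$ is infinite. Fix $(y_0,z_0)\in Z$. Any $(y,z)\in Z$ has the form $(\alpha y_0,\beta z_0)$ with $\alpha,\beta\in U$. The elements $y$, $z$ and $y^{-1}z$ are non-trivial and lie in a common Borel different from $U$. This Borel meets $Uy_0$ only in $y$, and $Uz_0$ only in $z$. So each of the three elements determines the pair $(y,z)$.

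To distinct pairs $(y,z)$ and $(y',z')$ of $Z$ we associate $u=y'y^{-1}$ and $w=z'z^{-1}$. These are non-trivial elements of $U$. As $uy$ commutes with $wz$, Lemma \ref{hexagon} gives $[w,y^{-1}]=[u,z^{-1}]$, that is,
\begin{equation}\label{conj}
\alpha\,[w,y_0^{-1}]\,\alpha^{-1}=\beta\,[u,z_0^{-1}]\,\beta^{-1}.
\end{equation}
The commutator $[u,z_0^{-1}]$ lies outside $U$, so its centralizer in $U$ is trivial. By (\ref{conj}), the pair $(u,w)$ therefore determines $\alpha^{-1}\beta$. It then determines $y^{-1}z=y_0^{-1}\alpha^{-1}\beta z_0$, hence $(y,z)$, and hence $(y',z')$. So the pairs $(u,w)$ obtained in this way form a set of rank $2\,RM(Z)$.

On the other hand, (\ref{conj}) shows that $y_0wy_0^{-1}$ belongs to the double coset $Uz_0uz_0^{-1}U$. It also belongs to the Borel $y_0Uy_0^{-1}\ne U$. By Lemma \ref{half}, for each $u$ the possible $w$ form a set of rank at most $k/2$. Thus $2\,RM(Z)\le k+k/2$.
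\end{proof}

\section{Blocks}
We continue to assume $n<3k$. Each non-trivial conjugacy class is a copy of $\Bor$, and we use it to transfer the lines of $G$ to $\Bor$.

\begin{definition}
Let $U_0\ne U_1$ be Borels. For $1\ne a\in B$, the {\em $a$-block} $L_a(U_0,U_1)$ is the set of $W\in\Bor$ such that $a_W$ lies on the line through $a_{U_0}$ and $a_{U_1}$. The {\em block} $L(U_0,U_1)$ is the set of $W\in\Bor$ such that $W\in L_a(U_0,U_1)$ for $a$ generic in $B$ over $U_0,U_1,W$.
\end{definition}

Blocks are uniformly definable, because the generic type of $B$ is definable. Two distinct Borels lie in exactly one $a$-block. They also lie in exactly one block, as one sees by taking $a$ generic over all the Borels under consideration. If $x=a_U$ and $y\notin U$, then $[x,y]=a_U^{-1}a_{U^y}$. So for any $z\in G$,
\begin{equation}\label{comm}
U^z\in L_a(U,U^y)\iff[x,z]\text{ commutes with }[x,y].
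\end{equation}

Let $\lambda$ be the rank of $L(U_0,U_1)$ and $\mu$ the rank of $L_a(U_0,U_1)$, for $(a,U_0,U_1)$ generic in $B\times\Bor\times\Bor$. This set has degree $1$, so the choice of the triple does not matter.

\begin{lemma}\label{large}
Let $U\in\Bor$ and $y\in G$ be generic and independent. Then there are infinitely many $z\in B(y)$ with $U^z\in L(U,U^y)$. Moreover $\lambda>k/4$.
\end{lemma}
\begin{proof}
Put $V=B(y)$; then $y$ is generic in $V$ over $U,V$. By Lemma \ref{relations}, with the roles of the two Borels exchanged, $T_U(y)$ is infinite. So there is $u_0\in U$, not algebraic over $U,y$, with $yu_0\in UV$. Then $RM(y,u_0/U,V)>k$, whence $y\notin\acl(U,V,u_0)$. As $y\in S_V(u_0)$, this set is infinite.

Let $z\in S_V(u_0)$, and let $a\in B$ be generic over $U,y,z$. By Lemma \ref{ito} the commutators $[a_U,y]$ and $[a_U,z]$ commute. By (\ref{comm}) we get $U^z\in L(U,U^y)$, which proves the first assertion.

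Choose such a $z$ outside $\acl(U,y)$, and put $U_1=U^y$ and $U_2=U^z$. The pair $(U,U_1)$ is generic and $RM(y/U,U_1)=k$. The three Borels are distinct since $U\cap V=\{1\}$, and $(y,z)$ lies in the set $Z$ of Proposition \ref{three}. Therefore
$$k<RM(y,z/U,U_1)\le RM(U_2/U,U_1)+RM(Z)\le\lambda+3k/4.\qedhere$$
\end{proof}

\begin{lemma}\label{small}
We have $\mu\le d/2$.
\end{lemma}
\begin{proof}
It suffices to show that $\delta$ is injective on pairs of distinct points of an $a$-block. Suppose that $g$ conjugates such a pair $(W_0,W_1)$ to another one in the same $a$-block. Then $g$ normalizes the line $\ell$ through $a_{W_0}$ and $a_{W_1}$. Write $\ell=a_{W_0}V$ with $V$ a Borel. We have $a_{W_0}\notin V$, since otherwise $W_0=V=W_1$. So the Borels $\ell^{-1}\ell=V$ and $\ell\ell^{-1}=a_{W_0}Va_{W_0}^{-1}$ are distinct. Both are normalized by $g$, so both contain $g$, and $g=1$.
\end{proof}

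These two bounds leave no room for a generic block to have smaller rank than the corresponding $a$-block. The count is the analogue for ranks of the usual bound on the size of a subdesign in a finite Steiner system.

\begin{proposition}\label{same}
Let $(a,U_0,U_1)$ be generic, $L=L(U_0,U_1)$ and $M=L_a(U_0,U_1)$. Then $\cp L$ and $\cp M$ are interalgebraic over $a$.
\end{proposition}
\begin{proof}
If $W$ is generic in $L$ over $a,U_0,U_1$, then $W$ is independent from $a$ over $U_0,U_1$. So $a$ is generic over $U_0,U_1,W$, and $W\in M$. Thus
\begin{equation}\label{almost}
RM(L\setminus M)<\lambda\le\mu.
\end{equation}
Since $L$ is infinite, only one $a$-block can contain all of $L$ except for a set of smaller rank. Hence $\cp M\in\dcl(a,\cp L)$.

By Remark \ref{class}, applied to pairs of distinct Borels, $(U_0,U_1)$ is generic in $L\times L$ over $a,\cp L$, and in $M\times M$ over $a,\cp M$. Therefore
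$$RM(\cp L/a)=2(n-k)-2\lambda,\qquad RM(\cp M/a)=2(n-k)-2\mu,$$
and it remains to show that $\mu=\lambda$.

Suppose $\mu>\lambda$, and let $W$ be generic in $M$ over $a,U_0,U_1$. Then $W\notin L$. As $L_a(U_0,W)=M$, we have
$$RM(U_0,W/a)=RM(\cp M/a)+2\mu=2(n-k),$$
so the triple $(a,U_0,W)$ is generic. In particular $L'=L(U_0,W)$ has rank $\lambda$. Let $W'$ be generic in $L'$ over $a,U_0,U_1,W$. By (\ref{almost}), applied to the new triple, $W'\in M$.

Put $A=\{a,\cp L,W\}$. Since $M$ is defined over $a,\cp L$, the point $W$ is independent from $U_0$ over these parameters, and $RM(U_0/A)=\lambda$. Moreover $U_0\in\dcl(A,W')$, since it is the only common point of the distinct blocks $L$ and $L(W,W')=L'$. Hence
$$\mu\ge RM(W'/A)=RM(U_0,W'/A)=2\lambda.$$
Lemmas \ref{large} and \ref{small} now give $k<4\lambda\le2\mu\le d$, contrary to our assumption.
\end{proof}

So far, the commutation relations we have found depend on a pair of Borels. We now deduce one which holds generically on $G$.

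\begin{corollary}\label{identity}
There are distinct non-trivial elements $y,z$ of one Borel such that $[x,y]$ commutes with $[x,z]$ for $x$ generic in $G$ over $y,z$.
\end{corollary}
\begin{proof}
Let $x,y$ be independent generics of $G$. Put $U=B(x)$ and $V=B(y)$, and let $a\in B$ be such that $x=a_U$. The triple $(a,U,U^y)$ is generic. Put $L=L(U,U^y)$, $M=L_a(U,U^y)$, and
$$E=\{z\in V\setminus\{1\}:U^z\in M\},\qquad F=\{z\in V\setminus\{1\}:U^z\in L\}.$$
Each of $\cp E$ and $\cp F$ determines $V$. Over $x,V$ the parameter $\cp E$ is interdefinable with $\cp M$, and $\cp F$ with $\cp L$. By Proposition \ref{same},
$$\acl(x,\cp E)=\acl(x,\cp F).$$
Let $p$ be the type of $y$ over this set, and $\kappa$ its canonical base.

The sets $E$ and $F$ are the classes of $y$ for two equivalence relations on $V\setminus\{1\}$ defined over $x,V$, given by equality of the values of $z\mapsto L_a(U,U^z)$ and of $z\mapsto L(U,U^z)$. As $y$ is generic in $V$ over $x,V$, Remark \ref{class} shows that $RM(p)=RM(E)=RM(F)$. So $p$ does not fork over $\cp E$, nor over $\cp F$, and
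$$\kappa\in\acl(\cp E)\cap\acl(\cp F).$$
Furthermore $p$ is not algebraic, since $F$ is infinite by Lemma \ref{large}.

We claim that $\kappa\in\acl(y)$. The set $F$ is defined over $y,U$, so $\kappa\in\acl(y,B(x))$. For $v,z\in V$ we have $[vx,z]=[x,z]$. By (\ref{comm}) the set $E$ is therefore defined over $y,\cp{Vx}$, and $\kappa\in\acl(y,\cp{Vx})$. Now let $v$ be generic in $V$ over $x,y$. Both $x$ and $vx$ are generic over $y,\cp{Vx}$ in the coset $Vx$, which has degree $1$. So they have the same type over $y,\kappa$, and $\kappa\in\acl(y,B(vx))$.

The elements $v$ and $x$ are independent generics of $G$. By Lemma \ref{triangle} the Borels $V$, $B(x)$ and $B(vx)$ are independent. Since $y$ is generic in $V$ over $v,x$, it follows that $y$, $B(x)$ and $B(vx)$ are independent. Thus
$$\kappa\in\acl(y,B(x))\cap\acl(y,B(vx))=\acl(y),$$
as claimed.

Finally, let $z$ realize the non-forking extension of $p$ to $\acl(x,y)$. Then $z\in E$ and $z\ne y$. By the claim $z$ is independent from $x$ over $y$, so $x$ is generic over $y,z$. By (\ref{comm}), $[x,y]$ commutes with $[x,z]$.
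\end{proof}

\section{Commutators}
We now drop the assumption $n<3k$. We first show that the conclusion of Corollary \ref{identity} is impossible whatever the ranks may be, which proves the main theorem. We then turn to the case of equality.

\begin{lemma}\label{forbidden}
Let $U\ne V$ be Borels, and let $u\ne u'$ in $U$ and $v\ne v'$ in $V$ be non-trivial elements such that $u^{-1}v$ commutes with $u'^{-1}v'$. Then $[u,v]$ cannot commute with both $[u,v']$ and $[u',v]$.
\end{lemma}
\begin{proof}
Suppose it does. The three commutators are non-trivial, so they lie in one Borel $W$. Put $h=u^{-1}v$ and $h'=u'^{-1}v'$; these are distinct and non-trivial, as $U\cap V=\{1\}$. By Lemma \ref{hexagon} we have $[u'^{-1},v^{-1}]=[u^{-1},v'^{-1}]$. Calling this element $g$, we find
$$g^{u'v}=[u',v]\in W,\qquad g^{uv'}=[u,v']\in W.$$
So $W$ contains $(uv')^{-1}u'v=h'^{-1}h$. This element is non-trivial and commutes with $h$, whence $h\in W$. Now $[u,v]=[u,uh]=(h^{-1})^uh$ shows that $h^u\in W$. Hence $u\in W$ and $v=uh\in W$. Then $U=W=V$, a contradiction.
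\end{proof}

\begin{proposition}\label{noidentity}
Let $v,v'$ be distinct non-trivial elements of a Borel $V$, and let $x$ be generic in $G$ over $v,v'$. Then $[x,v]$ and $[x,v']$ do not commute.
\end{proposition}
\begin{proof}
Otherwise the set
$$Y=\{g\in G:[g,v]\text{ commutes with }[g,v']\}$$
is generic. It is defined over $v,v'$ and is a union of cosets $Vg$. The elements $v^x$ and $v^{x^{-1}}$ are both generic in $v^G$ over $v,v'$, so they belong to $Y$ by Lemma \ref{transversal}.

Put $U=V^x$, $u=v^x$ and $u'=(v')^x$. Since $x\in Y$, the elements $[x,v]=u^{-1}v$ and $[x,v']=u'^{-1}v'$ commute. Since $u\in Y$, the commutator $[u,v]$ commutes with $[u,v']$. Conjugating the relation $v^{x^{-1}}\in Y$ by $x$, we see that $[v,u]$ commutes with $[v,u']$; that is, $[u,v]$ commutes with $[u',v]$. This contradicts Lemma \ref{forbidden}.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a connected full Frobenius group of finite Morley rank with an abelian Borel $B$. Then $RM(G)\ge3\,RM(B)$.
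\end{theorem}
\begin{proof}
If $n<3k$, Corollary \ref{identity} contradicts Proposition \ref{noidentity}.
\end{proof}

When $n=3k$, Fr\'econ's method applies provided that the commutators fill a generic subset of $G$. The next proposition gives a sufficient condition for this. Its proof was suggested by the behaviour of the dimensions of successive secant varieties in projective geometry.

\begin{proposition}\label{ore}
Suppose that $G$ is simple and $n>k(k+1)/2$. Then the commutator of two independent generics of $G$ is generic.
\end{proposition}
\begin{proof}
Suppose not. Let $a$ be generic in $B$. Choose $x,x_1,x_2,\ldots$ independent over $a$, with $x$ generic in $G$ and each $x_i$ generic in $a^G$. We can write $x_1=a^g$ and $x_2=a^{gh}$ with $g,h$ independent generics of $G$ over $a$. Then $x_2x_1^{-1}=[h,x_1^{-1}]$ is the commutator of two elements which are independent generics of $G$ over $\emptyset$, so it has rank less than $n$. From now on we work over $\acl(a)$, which we add to the language.

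Put $y_i=x_ix$ and $r_i=RM(y_i/y_1,\ldots,y_{i-1})$. The $y_i$ form an indiscernible set, and each of them is generic in $G$ over all the $x_j$. So $r_1=n$ and $r_2=RM(x_2x_1^{-1})<n$, and the sequence $(r_i)$ is non-increasing and bounded below by $n-k$. Let $m\ge2$ be least such that $r_m=r_{m+1}$. Computing the rank of $(x,y_1,\ldots,y_{m-1})$ in two ways gives
$$RM(x/y_1,\ldots,y_{m-1})=n-\sum_{i<m}\bigl(r_i-(n-k)\bigr).$$
The terms of the sum are distinct integers between $1$ and $k$, so the right-hand side is positive. We obtain a contradiction by showing that $x\in\acl(y_1,\ldots,y_{m-1})$.

For a set $I$ of $m-1$ indices write $y_I=(y_l:l\in I)$, and similarly $x_I$. Let $q_I$ be the global non-forking extension of $\stp(y_j/y_I)$, where $j\notin I$. It does not depend on $j$, because all these $y_j$ realize the generic type of $a^Gx$ over $\acl(x,x_I)$. If $|I\cup J|=m$ and $j\notin I\cup J$, the equality $r_m=r_{m+1}$ says that $\stp(y_j/y_{I\cup J})$ forks neither over $y_I$ nor over $y_J$; thus $q_I=q_J$. Changing one index at a time, we see that all the $q_I$ are equal to a single type $q$, of rank $r_m<n$.

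Consider the translate $t=qx^{-1}$. Fix $i\in I$ and $j\notin I$, and let $s$ be the global non-forking extension of
$$\stp\bigl(x_jx_i^{-1}/(x_lx_i^{-1}:l\in I)\bigr).$$
We have $y_ly_i^{-1}=x_lx_i^{-1}$ for all $l$, and $y_i$ is independent from the sequence $(x_l)_l$. Hence $q=sy_i$, and $t=sx_i$. So the canonical base of $t$ lies in $\acl(x_I)$. This holds for every $I$; taking two disjoint sets, we conclude that $t$ is defined over $\acl(\emptyset)$.

Let $c\in G$ be generic over $(x_l)_l$. The sequence $(x_l^c)_l$ is independent from $c$ as well, and has the same strong type as $(x_l)_l$. An automorphism over $\acl(\emptyset)$ taking $(x_l)_l$ to $(x_l^c)_l$ fixes $t$. It takes $s$ to the conjugate type $s^c$, since for either sequence one may add $c$ to the parameters in the definition of $s$ without changing the result. Therefore $t=s^cx_i^c=t^c$. Being invariant under conjugation by generics, $t$ is invariant under conjugation by all of $G$.

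It follows that the definable subgroup $\{b\in G:tb=t\}$ is normal. It is proper since $RM(t)<n$, and so it is trivial. Thus $x$ is the only element with $tx=q$. As $t$ and $q$ are both defined over $\acl(y_1,\ldots,y_{m-1})$, this set contains $x$.
\end{proof}

We need the following special case of the generalization of Fr\'econ's argument by Poizat and Wagner.

\begin{fact}[{\cite[Corollaire 3.13]{PW}}]\label{planes}
Let $X\subseteq G$ be definable of rank $2k$. Suppose that for every $x\in X$ the lines through $x$ contained in $X$ form a family of rank at least $k$. Then $G$ has a connected definable subgroup of rank $2k$ which contains a Borel.
\end{fact}

\begin{corollary}\label{equality}
Let $G$ be a simple full Frobenius group of finite Morley rank with an abelian Borel $B$ of rank at most $4$. Then $RM(G)>3\,RM(B)$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} we only have to exclude $n=3k$. In that case $n>k(k+1)/2$, as $k\le4$. By Proposition \ref{ore}, for generic $g$ the set of pairs $(x,y)$ with $[x,y]=g$ has rank $n$. Following Fr\'econ, consider its projection $X$ on the first coordinate. The fibre over $x\in X$ is a coset $B(x)y$, so $RM(X)=n-k=2k$. For each $y'\in B(x)y$ the line $B(y')x$ is contained in $X$. These lines are distinct, because $B(y')\ne B(x)$ meets $B(x)y$ only in $y'$. Facts \ref{planes} and \ref{basic} then yield a full Frobenius group of rank $2k$ with an abelian Borel of rank $k$, against Theorem \ref{main}.
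\end{proof}

Theorem \ref{main} improves the bound $2k+2$ for every $k\ge3$. For $k=2$, Corollary \ref{equality} disposes of the simple groups in the case $(n,k)=(6,2)$, which was left open at the end of \cite{PW}. We have not excluded $n=3k$ when $k\ge5$, nor when $k\ge2$ and $G$ is not simple. For $k=1$ we obtain nothing beyond Fr\'econ's theorem: the count in Lemma \ref{relations} produces no relations between Borels once $n\ge3k$, and rank $4$ remains open.

\end{document}
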